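\documentclass{article}
\usepackage{a4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\E{\mathcal E}
\def\CC{\mathcal C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Dense half-horocycles and the closed geodesics\\ crossed by a ray}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On an arbitrary nonelementary oriented hyperbolic surface, we give a necessary and sufficient condition for a half-horocycle to be dense in the nonwandering set, in terms of the lengths and angles of the closed geodesics crossed by the associated geodesic ray. This removes the angle hypothesis from a theorem of Schapira, and replaces her bound on lengths by an optimal growth condition. We also show that, funnels apart, both halves of a dense horocycle are dense when the lower limit of the injectivity radius along the ray is less than $\arsinh 1$. This constant is optimal. Our counterexamples include surfaces of the first kind, which answers a question of Schapira.
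\end{abstract}

\section{Introduction}

The study of half-orbits of the horocycle flow $(h^s)$ goes back to Hedlund \cite{H}. On a surface of the first kind, that is, one whose limit set is the whole circle, he showed that $(h^sv)_{s\ge0}$ is dense whenever $v$ is \emph{radial}, meaning that $g^{-t}v$ returns to some compact set at arbitrarily large times $t$. Here $(g^t)$ is the geodesic flow. For full orbits, Eberlein \cite{E} and Dal'Bo \cite{Da} characterized density in the nonwandering set $\E$ of $(h^s)$, on every surface.

A dense orbit may have a half which is not dense. Schapira \cite{S1} showed that on a geometrically finite surface this happens only at the boundary of a funnel. On a general surface, she proved \cite[Theorem 1.2]{S2} that both halves of a dense horocycle are dense if the backward geodesic ray of $v$ crosses infinitely many closed geodesics \emph{of bounded length, at angles bounded below}. To our knowledge this has not been improved. She also gave a counterexample with unbounded lengths, and asked for one of the first kind (\cite[end of Section 3]{S1}, \cite[Remark 5.2]{S2}). In this note we find the exact condition on lengths and angles.

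We need some notation. Let $S$ be a nonelementary oriented hyperbolic surface, let $(h^s)$ be its unstable horocycle flow, and let $v\in\E$. \emph{Dense} always means dense in $\E$. The \emph{ray} of $v$ is the path $r(t)$, $t\ge0$, of base points of $g^{-t}v$. Its \emph{positive side} is the side towards which $h^s$ moves it for $s>0$. Set
$$
\Delta(t)=t-d(r(0),r(t)).
$$
This function is nonnegative and nondecreasing. It tends to infinity exactly when $(h^sv)_{s\in\R}$ is dense (see Section \ref{prelim}).

A \emph{crossing} is a transverse intersection of the ray, at a time $t\ge0$, with a branch of a closed geodesic, simple or not. It determines three numbers:
\begin{itemize}
\item the length $\ell$ of the closed geodesic;
\item the angle $\theta\in(0,\pi)$ between $r'(t)$ and the closed geodesic, oriented towards the positive side;
\item the \emph{entry time} $\sigma=t+\log\sin\theta$. Up to a bounded error, this is when the geodesic of $v$ starts to run alongside that branch.
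\end{itemize}
Let $\CC(v)$ be the set of crossings with $\sigma\ge0$. It is never empty on a surface of the first kind. On any surface it can be made nonempty by replacing $v$ with some $g^th^sv$, which does not affect the density of either half-horocycle.

\begin{theo}\label{main}
Let $S$ be a nonelementary oriented hyperbolic surface, and let $v\in\E$ with $\CC(v)\ne\emptyset$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(h^sv)_{s\ge0}$ is dense;
\item[(ii)] $\inf_{\CC(v)}\theta^4e^{\ell}=0$;
\item[(iii)] $\inf_{\CC(v)}\theta^4e^{\ell-\Delta(\sigma)}=0$.
\end{enumerate}
The same holds for $(h^sv)_{s\le0}$, with $\pi-\theta$ in place of $\theta$.
\end{theo}

Since $\theta$ and $\pi-\theta$ are bounded, we obtain the following extension of Schapira's theorem.

\begin{coro}\label{lengths}
If a sequence in $\CC(v)$ satisfies $\Delta(\sigma_n)-\ell_n\to+\infty$, then both half-horocycles of $v$ are dense. In particular, they are both dense if $(h^sv)_{s\in\R}$ is dense and there are infinitely many crossings of bounded length, whatever their angles.
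\end{coro}

Our second criterion does not involve closed geodesics. Let $\rho^+(t)$ be the supremum of the radii of the open half-discs centred at $r(t)$, with diameter along the geodesic of $v$ and lying on its positive side, which are embedded in $S$. The usual injectivity radius, half the length of the shortest geodesic loop, is denoted by $\inj$.

\begin{theo}\label{local}
Suppose that $(h^sv)_{s\in\R}$ is dense and that the ray of $v$ is not asymptotic to the closed geodesic bounding a funnel. If $\liminf_{t\to\infty}\rho^+(t)<\infty$, then $(h^sv)_{s\ge0}$ is dense. Both half-horocycles are dense if $\inj$ is bounded above on $S$, or if
$$
\liminf_{t\to\infty}\inj(r(t))<\arsinh 1 .
$$
\end{theo}

These results are sharp, even for surfaces of the first kind. Geometric limits are defined in Section \ref{prelim}.

\begin{theo}\label{sharp}
\begin{enumerate}
\item[(1)] There are a surface $S$ of the first kind and $v\in T^1S$ such that $(h^sv)_{s\le0}$ is dense, $h^sv$ leaves every compact set as $s\to+\infty$, and $\liminf\inj(r(t))=\arsinh1$. The geometric limits along the ray are exactly the torsion-free Fuchsian groups in whose quotient the positive half-plane embeds.
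\item[(2)] Let $\ell_n>0$, $\theta_n\in(0,\pi/2]$ and $0<D_1<D_2<\cdots\to\infty$ be any sequences with $\inf_n\theta_n^4e^{\ell_n-D_n}>0$. There are a surface $S$ of the first kind and $v\in T^1S$ such that $(h^sv)_{s\le0}$ is dense, $(h^sv)_{s\ge0}$ is not, and $\CC(v)$ contains, for all large $n$, a crossing of length $\ell_n$ and angle $\theta_n$, with $\Delta(\sigma_n)-D_n\to0$.
\end{enumerate}
\end{theo}

By (1), a geometric limit in which the positive half-plane embeds never forces density of the positive half. By (2), no finite lower bound on $\Delta(\sigma_n)-\ell_n$ suffices in Corollary \ref{lengths}, even for a dense horocycle and orthogonal crossings.

Lastly, \cite{S1} asks for counterexamples to Hedlund's theorem on surfaces of the second kind.

\begin{prop}\label{radial}
There is a radial vector $v$ on a surface of the second kind such that $(h^sv)_{s\ge0}$ is not dense, although the limit set accumulates on both sides of the endpoint $v^-$ of its lifted ray.
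\end{prop}

Thus Theorem 1.1 of \cite{S2} on radial vectors, as stated in the arXiv version of March 2011, needs an additional hypothesis. We do not use that theorem.

The idea of carrying orbit points across the ray by powers of a hyperbolic isometry comes from \cite{S2}. Loops of bounded length along a ray were used to study closures of full horocycles by Alcalde, Dal'Bo, Mart\'inez and Verjovsky \cite{ADMV}, Matsumoto \cite{M} and Bellis \cite{B}. The proof of Theorem \ref{local} is a one-sided form of their argument. The function $\Delta$ is akin to the slack of \cite{FLM}, and groups whose generators are placed further and further along a ray appear in \cite{B,DFLM}.

Section \ref{prelim} fixes the setting. Theorems \ref{main} and \ref{local} are proved in Sections \ref{proofmain} and \ref{prooflocal}, and the examples are built in Section \ref{examples}.

\section{Preliminaries}\label{prelim}

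\subsection*{Hyperbolic geometry}

Write $S=\Gamma\backslash\HH$, where $\HH$ is the upper half-plane and $\Gamma\subset PSL(2,\R)$ is discrete and torsion-free. The group $\Gamma$ acts minimally on its limit set $\Lambda_\Gamma$, and the pairs of endpoints of its axes are dense in $\Lambda_\Gamma\times\Lambda_\Gamma$. We shall use the formulas
$$
2\cosh d(z,iy)=\frac{|z|^2+y^2}{y\im z},\qquad \im\gamma z=|\gamma'(z)|\im z .
$$

We conjugate $\Gamma$ so that the ray of $v$ lifts to $t\mapsto ie^t$; thus $v^-=\infty$. We orient the horocycle flow so that $h^sv$ lifts to the downward vector at $s+i$. The opposite convention, used in \cite{S2}, only exchanges the two halves. The \emph{positive half-plane} is $P=\{z\in\HH:\re z>0\}$, and $\overline P$ is its closure in $\HH$. Statements about the negative half follow from those about the positive half by reflection.

For $T>0$ and $\gamma\in PSL(2,\R)$, put $\gamma^{[T]}(z)=T\gamma(z/T)$, and likewise for subgroups. A \emph{geometric limit along the ray} is a limit of groups $\Gamma^{[1/T_n]}$, with $T_n\to\infty$, in the compact metrizable space of closed subgroups of $PSL(2,\R)$ with the Chabauty topology.

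A crossing corresponds to an axis of $\Gamma$ with endpoints $-\alpha<0<\beta$, where $\sqrt{\alpha\beta}=e^t\ge1$. Its angle satisfies $\cos\theta=(\beta-\alpha)/(\alpha+\beta)$, so that
\begin{equation}\label{coords}
p:=\sin^2\frac\theta2=\frac{\alpha}{\alpha+\beta},\qquad e^\sigma=\frac{2\alpha\beta}{\alpha+\beta}.
\end{equation}
In particular $\alpha,\beta>1/2$ for every crossing in $\CC(v)$. For $\sigma\le u\le t$, the distance from $ie^u$ to the axis is at most $1/2$, since its hyperbolic sine equals $\sin\theta\,\sinh(t-u)$.

\subsection*{Horocycles and half-horocycles}

The set $\E$ consists of the vectors $w$ with $w^-\in\Lambda_\Gamma$. We use the following result.

\begin{theo}[\cite{E,Da}]\label{full}
The orbit $(h^sv)_{s\in\R}$ is dense in $\E$ if and only if $v^-$ is horospherical, which in our normalization means $\sup_{\gamma\in\Gamma}\im\gamma i=\infty$.
\end{theo}

Hyperbolic fixed points are horospherical, and parabolic ones are not. Moreover $\Delta(t)=\max_{z\in\Gamma i}\,(t-d(z,ie^t))$, and $t-d(z,ie^t)$ increases to $\log\im z$. So the condition of Theorem \ref{full} is equivalent to $\Delta(t)\to\infty$.

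Compact arcs of horocycles are nowhere dense in $\E$. Hence $(h^sv)_{s\ge0}$ is dense if and only if every point of $\E$ is an accumulation point of $h^sv$ as $s\to+\infty$. As $g^th^s=h^{se^t}g^t$, this property depends only on $v^-$.

At most one axis of $\Gamma$ ends at $\infty$. We can therefore fix a closed geodesic $c_0$ none of whose lifts ends at $\infty$. Let $X\subset\HH$ be the union of its lifts. In the next statement, the equivalence of (a) and (b) is Schapira's criterion \cite{S1}. We give a proof because we need the variant (c).

\begin{prop}\label{crit}
For $v\in\E$, the following are equivalent:
\begin{enumerate}
\item[(a)] $(h^sv)_{s\ge0}$ is dense;
\item[(b)] there are points $x_n+iy_n\in\Gamma i$ with $y_n\to\infty$ and $x_n/y_n\to+\infty$;
\item[(c)] the imaginary part is unbounded on $X\cap\overline P$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (a) and fix $y>1$. There are $s_k\to+\infty$ with $h^{s_k}v\to g^{\log y}v$. Applying $g^{-\log y}$ gives $d(s_k+iy,\Gamma i)\to0$. As $y$ is arbitrary, (b) follows.

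All points of $\Gamma i$ are at the same distance from $X$, so (b) implies (c).

Assume (c). There are lifts of $c_0$ with endpoints $a_n<b_n$ such that $b_n>0$ and $b_n-a_n\to\infty$. Only finitely many lifts meet a given compact set, so $b_n\to+\infty$. The $n$th lift meets the line $\im z=1$ at a point $s_n+i$ with $b_n-s_n\to0$, at an angle tending to $\pi/2$. Hence $h^{s_n}v$ accumulates at a vector $w$ tangent to $c_0$. The set of accumulation points of $h^sv$ as $s\to+\infty$ is closed and invariant under the whole horocycle flow. It thus contains the horocycle of $w$, which is dense by Theorem \ref{full}.
\end{proof}

By (c) and its mirror image, a dense horocycle has at least one dense half.

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection*{Carrying a point across the ray}

Consider a crossing with axis $(-\alpha,\beta)$. Let $\gamma\in\Gamma$ be the translation of length $\ell$ along this axis, towards $\beta$. Put
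$$
q=\frac\alpha\beta,\qquad Q=pe^{\ell/2},\qquad \phi(z)=\frac{z+\alpha}{\beta-z}.
$$
Then $p=q/(1+q)$, and $Q^2/(\theta^4e^\ell)$ lies between two positive absolute constants.

The isometry $\phi$ conjugates $\gamma$ to $w\mapsto e^\ell w$. It sends $\overline P$ to the complement of the open half-disc with diameter $[-1,q]$. This half-disc is star-shaped about $0$, so $\gamma\overline P\subset\overline P$. For $w=\phi(z)$ and every integer $k$,
\begin{equation}\label{height}
\im\gamma^kz=(\alpha+\beta)\frac{e^{k\ell}\im w}{|1+e^{k\ell}w|^2}.
\end{equation}

The first lemma bounds the height lost in bringing a point to the positive side.

\begin{lemm}\label{key}
Let $z\in\HH$ and $D\in\R$ satisfy $d(z,ie^\sigma)\le\sigma-D$. There is $k\ge1$ such that
$$
\gamma^kz\in\overline P\qquad\mbox{and}\qquad\im\gamma^kz\ge\frac{e^D}{48}\min(1,Q^{-2}).
$$
\end{lemm}

\begin{proof}
The point
$$
\zeta=e^{-\sigma}\phi^{-1}(iq)=\frac{q^2-1+i(1+q)^2}{2(1+q^2)}
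$$
satisfies $|\zeta|^2=\im\zeta\ge1/2$. So $\cosh d(\zeta,i)\le3/2$, and $d(\zeta,i)<1$. With $w=\phi(z)$ we get $d(w,iq)\le\sigma-D+1$, and hence
$$
\frac{|w|^2+q^2}{q\im w}\le6e^{\sigma-D}.
$$
Since $(\alpha+\beta)e^{-\sigma}=(1+q)^2/(2q)$, this gives
$$
(\alpha+\beta)\im w\ge\frac{e^D}{12}\,\frac{|w|^2+q^2}{p^2}.
$$
Let $k\ge1$ be the least integer with $e^{k\ell}|w|\ge1+q$. Then $\gamma^kz\in\overline P$ and $|1+e^{k\ell}w|\le2e^{k\ell}|w|$. By (\ref{height}),
$$
\im\gamma^kz\ge\frac{e^D}{48}\cdot\frac{|w|^2+q^2}{p^2e^{k\ell}|w|^2}.
$$
If $k=1$, the last fraction is at least $Q^{-2}$. If $k\ge2$, it is at least $1$, because
$$
e^{k\ell}|w|^2\le\bigl(e^{(k-1)\ell}|w|\bigr)^2<(1+q)^2=q^2/p^2 .\qedhere
$$
\end{proof}

The second lemma shows that height is gained when $Q$ is small.

\begin{lemm}\label{gain}
Fix $z\in\overline P$. There is $\kappa>0$ such that, for every crossing in $\CC(v)$ with $Q$ small enough, some $k\ge1$ satisfies $\gamma^kz\in\overline P$ and $\im\gamma^kz\ge\kappa/Q$.
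\end{lemm}

\begin{proof}
We have $\alpha>1/2$ and $p\le Q$, so $\beta$ is large when $Q$ is small. Then $w=\phi(z)$ satisfies $|w|\le Cp\le1/2$, where $C$ depends only on $z$. Choose $k\ge1$ with $1/Q\le e^{k\ell}<e^\ell/Q$. We know that $\gamma^kz\in\overline P$, and (\ref{height}) gives
$$
\frac{\im\gamma^kz}{\im z}\ge\frac{|1+w|^2}{(e^{-k\ell/2}+e^{k\ell/2}|w|)^2}\ge\frac1{4(1+C)^2Q}.\qedhere
$$
\end{proof}

\subsection*{The three implications}

$\bullet$ (ii) implies (iii) because $\Delta\ge0$.

\medskip\noindent
$\bullet$ Assume (iii), and choose crossings in $\CC(v)$ with $Q_n^2e^{-\Delta(\sigma_n)}\to0$. After extraction, either $Q_n\to0$ or $\inf Q_n>0$. In each case we check condition (c) of Proposition \ref{crit}.

As $\CC(v)\neq\emptyset$, the limit set meets $(0,\infty)$, so there is a point $z\in X\cap P$. If $Q_n\to0$, Lemma \ref{gain} applied to $z$ gives (c).

If $\inf Q_n>0$, choose $z_n\in X$ with
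$$
d(z_n,ie^{\sigma_n})\le\sigma_n-\Delta(\sigma_n)+d(r(0),c_0).
$$
Lemma \ref{key} gives points of $X\cap\overline P$ whose imaginary parts are at least a fixed positive multiple of $e^{\Delta(\sigma_n)}Q_n^{-2}$. This tends to infinity, so (c) holds again. This proves (i).

\medskip\noindent
$\bullet$ Assume (i). Take $\gamma_n\in\Gamma$ with $\gamma_ni=x_n+iy_n$ as in Proposition \ref{crit}(b). Write $\gamma_n(z)=x_n+y_nk_n(z)$, where $k_n$ is a rotation about $i$. We may assume that $k_n\to k$. Then
$$
\gamma_n^{-1}i=k_n^{-1}\bigl((i-x_n)/y_n\bigr)\longrightarrow k^{-1}\infty,
$$
so $k^{-1}\infty\in\Lambda_\Gamma$. As $\CC(v)\ne\emptyset$, the limit set meets $(-\infty,-1/2)$. By minimality, there is $\delta\in\Gamma$ with $\delta^{-1}k^{-1}\infty\in(-\infty,-1/2)$. Let $J$ be an open interval around this point, with compact closure in $(-\infty,-1/2)$.

For large $n$, the maps $k_n\delta$ send $\partial\HH\setminus J$ into a fixed interval $[-C,C]$. So $\gamma_n\delta$ sends the closed arc $\partial\HH\setminus J$ into $[x_n-Cy_n,x_n+Cy_n]$, which lies in the interior of that arc. Therefore $\gamma_n\delta$ is hyperbolic, with fixed points $-\alpha_n\in J$ and $\beta_n\sim x_n$. By (\ref{coords}), $e^{\sigma_n}=2\alpha_n(1+o(1))$, so its axis defines an element of $\CC(v)$ for large $n$.

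For this crossing $p_n=O(1/x_n)$. Also $\ell_n\le d(i,\gamma_ni)+d(i,\delta i)$, so $e^{\ell_n}=O(x_n^2/y_n)$. Hence $Q_n^2=O(1/y_n)\to0$. This proves (ii), and the theorem. \hfill$\square$

\begin{proof}[Proof of Corollary \ref{lengths}]
The first assertion follows from (iii) and its mirror image. For the second, consider a crossing with $\ell\le L$ and $\sigma\le T$, where $T\ge0$. Its axis passes within $1/2$ of $ie^{\max(\sigma,0)}$, so $d(i,\gamma i)\le L+2T+1$. By discreteness there are finitely many such crossings. Along an infinite sequence of distinct crossings of bounded length we thus have $\sigma_n\to+\infty$. If the horocycle is dense, then $\Delta(\sigma_n)-\ell_n\to+\infty$.
\end{proof}

\section{And without closed geodesics}\label{prooflocal}

We begin with a lemma on half-planes.

\begin{lemm}\label{halfplane}
Let $f\in PSL(2,\R)$ satisfy $|\mathrm{tr}\,f|\ge2$.
\begin{enumerate}
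\item[(1)] If $f\overline P\cap\overline P\ne\emptyset$, then $f(0)$ or $f^{-1}(0)$ belongs to $[0,\infty)$.
\item[(2)] If $fP\cap P=\emptyset$, then $d(i,fi)\ge2\arsinh1$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Otherwise the arcs $(0,\infty)$ and $f((0,\infty))$ are disjoint, and so are $P$ and $fP$. Their closures can then meet in $\HH$ only if $f$ exchanges $0$ and $\infty$. This forces $\mathrm{tr}\,f=0$.

(2) Write $f(z)=(az+b)/(cz+d)$ with $ad-bc=1$. As $f$ is finite and negative on $(0,\infty)$, we may assume that $a,b\le0\le c,d$. Then $a^2+d^2\ge(a+d)^2\ge4$ and $b^2+c^2\ge2|bc|=2(1-ad)\ge2$. Hence
$$
2\cosh d(i,fi)=a^2+b^2+c^2+d^2\ge6=2\cosh(2\arsinh1).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose that $\liminf\rho^+<\infty$. There are $R>0$, $T_n\to\infty$ and $\gamma_n\in\Gamma\setminus\{1\}$ such that $f_n=\gamma_n^{[1/T_n]}$ sends some point of $P\cap B(i,R)$ into $P\cap B(i,R)$. After extraction $f_n\to f$, where $|\mathrm{tr}\,f|\ge2$ and $f\overline P\cap\overline P\neq\emptyset$. By Lemma \ref{halfplane}(1), taking inverses if necessary, we may assume that $f(0)\in[0,\infty)$. Choose matrices of determinant one with
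$$
\gamma_n=\begin{pmatrix}a_n&b_n\\c_n&d_n\end{pmatrix},\qquad
f_n=\begin{pmatrix}a_n&b_n/T_n\\T_nc_n&d_n\end{pmatrix}\longrightarrow
\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad d>0,\quad b\ge0.
$$
In particular $c_n\to0$. After a further extraction, one of three cases occurs.

$\bullet$ $b_n\to+\infty$. For every $z\in\HH$ we have $\re\gamma_nz\to+\infty$ and $\im\gamma_nz\to d^{-2}\im z$. By Theorem \ref{full}, the imaginary part is unbounded on $X$. So it is unbounded on $X\cap P$.

$\bullet$ $b_n\to-\infty$. Then $b=0$ and $a=1/d>0$, and the previous case applies to $\gamma_n^{-1}$.

$\bullet$ $b_n$ converges in $\R$. By discreteness $\gamma_n$ is eventually constant, and it fixes $\infty$. It is hyperbolic, since $\infty$ is horospherical. So $\Gamma$ contains a map $z\mapsto x_0+\mu(z-x_0)$ with $\mu>1$, whose axis is asymptotic to the ray. As this axis does not bound a funnel, $\Lambda_\Gamma$ meets $(x_0,\infty)$. Thus $X$ contains a point of real part greater than $x_0$. Its iterates show that the imaginary part is unbounded on $X\cap P$.

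In each case Proposition \ref{crit} shows that $(h^sv)_{s\ge0}$ is dense.

A half-disc of radius $R$ contains a disc of radius $R/2$. So $\rho^+$ is bounded if $\inj$ is bounded on $S$.

Finally, suppose that $\liminf\inj(r(t))<\arsinh1$. There are $T_n\to\infty$ and $\gamma_n\in\Gamma\setminus\{1\}$ with $\gamma_n^{[1/T_n]}\to f$ and $d(i,fi)<2\arsinh1$. By Lemma \ref{halfplane}(2), some $z\in P$ has $fz\in P$. Then $\gamma_n^{[1/T_n]}z$ lies in $P$ for large $n$, at bounded distance from $i$, so $\rho^+(\log T_n)$ is bounded. Both arguments apply equally to the negative side.
\end{proof}

\section{Counterexamples, to conclude}\label{examples}

\subsection*{Two ways of enlarging a group}

Groups in this subsection are Fuchsian and torsion-free, possibly elementary or trivial. They act on the Riemann sphere, freely and properly discontinuously outside their limit sets.

Call $G$ \emph{admissible} if $\infty\notin\Lambda_G$. The orbit $Gi$ is then bounded in $\C$, and we set $M(G)=\max_{z\in Gi}\im z$. Call $H$ a \emph{block} if $0$ and $\infty$ lie outside $\Lambda_H$ and in different $H$-orbits. The next two lemmas are ping-pong arguments which keep track of imaginary parts. The first one \emph{inserts the block $H$ at scale $T$}.

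\begin{lemm}\label{insert}
Let $G$ be admissible and let $H$ be a block. For large $T$, the group $G_T=\langle G,H^{[T]}\rangle$ is admissible, and is the free product of $G$ and $H^{[T]}$. The following hold as $T\to\infty$, with constants depending only on $G$ and $H$.
\begin{enumerate}
\item[(a)] For $\eta\in H\setminus\{1\}$ and $z\in Gi$, the real part of $\eta^{[T]}z$ has the sign of $\eta(0)$, and
$$
\im\eta^{[T]}z=(1+O(1/T))\,\eta'(0)\im z .
$$
\item[(b)] All other points of $G_Ti\setminus Gi$ have imaginary part $O(T^{-2})$.
\item[(c)] Both $\inf_{\gamma\in G_T\setminus G}d(i,\gamma i)$ and $\inf_{\gamma\in G_T\setminus H^{[T]}}d(iT,\gamma(iT))$ tend to infinity.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $R$ so that $A=\{|z|\le R\}$ contains $Gi$, and every $\gamma\in G\setminus\{1\}$ sends the complement of $A$ into $A$. Cauchy's estimate in the variable $1/z$ gives $|\gamma'(z)|=O(|z|^{-2})$ for $|z|\ge2R$, uniformly in $\gamma\ne1$.

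Choose $\varepsilon>0$ so that all $H$-translates of $V=\{|z|<\varepsilon\}$ and $W=\{|z|>1/\varepsilon\}\cup\{\infty\}$ are pairwise disjoint and avoid $i$. For $\eta\in H\setminus\{1\}$, the points $\eta(0)$ and $\eta^{-1}(\infty)$ have modulus in $[\varepsilon,1/\varepsilon]$. Cauchy's estimate on $V$ gives $\eta'(0)\le\varepsilon^{-2}$. Moreover
$$
\eta'(z)=\eta'(0)\bigl(1-z/\eta^{-1}(\infty)\bigr)^{-2}.
$$
On $A$ we therefore have $(\eta^{[T]})'=(1+O(1/T))\eta'(0)$ and $\eta^{[T]}=T\eta(0)+O(1)$. This gives (a).

Suppose that $\varepsilon T>2R$, and let $B=\{\varepsilon T\le|z|\le T/\varepsilon\}$. Nontrivial elements of $G$ send $B\cup TW$ into $A$. Nontrivial elements of $H^{[T]}$ send $A\cup TW$ into $B$. So every nontrivial reduced word moves the neighbourhood $TW$ of $\infty$ off itself. It follows that $G_T$ is the free product, hence torsion-free, and that it is discrete and admissible.

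A nontrivial letter of $H^{[T]}$ multiplies imaginary parts on $A$ by $O(1)$. A nontrivial letter of $G$ multiplies imaginary parts on $B$ by $O(T^{-2})$. For large $T$ the product of these two bounds is less than $1$. The points in (b) are obtained from those in (a) by applying letters alternately, starting with one from $G$. This gives (b). Similarly, since $H^{[T]}(iT)\subset B$, we have $\im\gamma(iT)=O(1/T)$ for $\gamma\in G_T\setminus H^{[T]}$. As the points in (a) have modulus at least $\varepsilon T$, assertion (c) follows.
\end{proof}

\begin{lemm}\label{fill}
Let $G$ be admissible, $J\subset\R$ a nonempty open interval, and $\delta>0$. Then $G$ is a free factor of an admissible group $G'$ such that $\Lambda_{G'}$ meets $J$ and all points of $G'i\setminus Gi$ have imaginary part less than $\delta$.
\end{lemm}

\begin{proof}
If $\Lambda_G$ meets $J$, take $G'=G$. Otherwise pick $x\in J\setminus G\infty$. Choose discs $V$ centred at $x$ and $U$ around $\infty$ whose $G$-translates are pairwise disjoint and avoid $i$. The translates of $V$ lie in the bounded set $\C\setminus U$. By Cauchy's estimate, after shrinking $V$ they all have diameter less than $\delta$. Each of them meets $\R$.

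Let $u$ be a parabolic element fixing $x$ whose nontrivial powers send the complement of $V$ into $V$. A reduced word in $G$ and $\langle u\rangle$ which involves $u$ sends $U\cup\{i\}$ into a $G$-translate of $V$. So $G'=\langle G,u\rangle$ has the required properties.
\end{proof}

We need blocks which raise orbit points on the negative side only. For $\mu\ge1$, put $\tau=1+\mu^{-1/2}$, and let $K_\mu$ be generated by the parabolic element $u$ defined by
$$
\frac1{u(z)+1}=\frac1{z+1}+\tau .
$$
For $k\neq0$ we have $u^k(0)=-1+(1+k\tau)^{-1}\in(-\infty,0)$ and $(u^k)'(0)=(1+k\tau)^{-2}$. So $K_\mu$ is a block, and
\begin{equation}\label{Kmu}
\max_{k\ne0}\,(u^k)'(0)=\mu,\qquad d(i,ui)=2\arsinh(1+\mu^{-1/2}).
\end{equation}
Inserting $K_\mu$ at scale $T$ thus multiplies $M$ by $\mu+o(1)$. The new orbit points in $\overline P$ have imaginary part $O(T^{-2})$.

\subsection*{Proof of Theorem \ref{sharp}}

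Let $(J_n)$ enumerate the open intervals with rational endpoints, and let $G_0$ be trivial. At step $n\ge1$ we pass from $G_{n-1}$ to $G_n$ by three operations. We insert two blocks successively, at scales greater than $n$, and then apply Lemma \ref{fill} to $J_n$. Taking the scales large and $\delta$ small, we require at each operation that
\begin{equation}\label{far}
d(i,\gamma i)>n+2\log T^*\quad\mbox{for every new element }\gamma,
\end{equation}
where $T^*$ is the maximum of $1$ and the scales used in earlier operations. Then $\Gamma=\bigcup G_n$ is discrete and torsion-free. Its limit set meets every $J_n$, so it is of the first kind. Let $v$ be the projection of the downward vector at $i$.

\medskip\noindent
$\bullet$ \emph{Proof of (1).} Let $\mathcal H$ be the set of torsion-free Fuchsian groups all of whose nontrivial elements $\eta$ satisfy $\eta P\cap P=\emptyset$. Choose a sequence $(H_n')$ in $\mathcal H$ having every element of $\mathcal H$ as a subsequential limit. Choose $f_n\to1$ in $PSL(2,\R)$ with $f_n([0,\infty])\subset(0,\infty)$, and put $H_n=f_n^{-1}H_n'f_n$. Then $H_n$ is a block, its nontrivial elements satisfy $\eta(0)<0$, and $(H_n)$ has the same subsequential limits as $(H'_n)$.

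At step $n$ we insert $K_{n+1}$ and then $H_n$. By Lemmas \ref{insert} and \ref{fill}, we can arrange, in addition to (\ref{far}), that:
\begin{itemize}
\item[--] $M(G_n)\ge\frac32M(G_{n-1})$;
\item[--] all points of $(G_ni\setminus G_{n-1}i)\cap\overline P$ have imaginary part less than $1/n$;
\item[--] when $H_n$ is inserted, at a scale $T_n$, the elements of the resulting group outside $H_n^{[T_n]}$ move $iT_n$ by more than $n$.
\end{itemize}
By the first condition and Theorem \ref{full}, the horocycle of $v$ is dense. By the second, $\Gamma i\cap\overline P\cap\{\im z\ge\delta\}$ is bounded for each $\delta>0$. Hence $d(s+i,\Gamma i)\to\infty$ as $s\to+\infty$. So the positive half leaves every compact set, and the negative half is dense.

By (\ref{Kmu}), $\liminf\inj(r(t))\le\arsinh1$. Theorem \ref{local} gives equality.

By the third condition and (\ref{far}), the groups $\Gamma^{[1/T_n]}$ and $H_n$ have the same elements moving $i$ by at most $n$. So every element of $\mathcal H$ is a geometric limit. Conversely, Theorem \ref{local} gives $\rho^+(t)\to\infty$. So the nontrivial elements of any geometric limit move $P$ off itself, and this limit is discrete. It is torsion-free because its elements have $|\mathrm{tr}|\ge2$. It therefore belongs to $\mathcal H$.

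\medskip\noindent
$\bullet$ \emph{Proof of (2).} Put $p_n=\sin^2(\theta_n/2)\le1/2$ and $Q_n=p_ne^{\ell_n/2}$. By assumption $e^{D_n}Q_n^{-2}$ is bounded. Discarding finitely many terms, we may assume that $Q_n\ge1$.

Let $\eta_n$ be the translation of length $\ell_n$, towards the positive side, along the geodesic which crosses the imaginary axis with angle $\theta_n$ and entry time $0$. It generates a block $L_n$. The number $\eta_n^k(0)$ has the sign of $k$, and (\ref{height}) gives
$$
(\eta_n^k)'(0)=\bigl(p_ne^{k\ell_n/2}+(1-p_n)e^{-k\ell_n/2}\bigr)^{-2}\le
\begin{cases}Q_n^{-2}\le1&\mbox{if }k>0,\\1&\mbox{if }k<0.\end{cases}
$$
The second bound uses $p_n\le1/2$.

Assume inductively that $M(G_{n-1})<e^{D_n}$, which holds for $n=1$. First insert $K_\mu$ with $\mu=e^{D_n}/M(G_{n-1})$. This gives a group $G'$ with $\log M(G')$ as close to $D_n$ as we wish. Next insert $L_n$ at scale $T$. By Lemma \ref{insert}, $M(G'_T)\to M(G')$ as $T\to\infty$. Moreover
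$$
\log T-d(iT,G'i)\le\log T-d(iT,G'_Ti)\le\log M(G'_T),
$$
and the left-hand side tends to $\log M(G')$. Taking $T=T_n$ large, and then $\delta$ small in Lemma \ref{fill}, we can thus arrange, in addition to (\ref{far}), that:
\begin{itemize}
\item[--] $M(G_n)<e^{D_{n+1}}$;
\item[--] $|\log T_n-d(iT_n,G_ni)-D_n|<1/n$;
\item[--] all points of $(G_ni\setminus G_{n-1}i)\cap\overline P$ have imaginary part at most $\max(1,2e^{D_n}Q_n^{-2})$.
\end{itemize}
The group $L_n^{[T_n]}$ is a free factor of every $G_m$ with $m\ge n$, so its generator is primitive in $\Gamma$. Its axis gives a crossing of length $\ell_n$, angle $\theta_n$ and entry time $\sigma_n=\log T_n$. By (\ref{far}), the orbit points added later are further from $iT_n$ than $i$ is. Hence $|\Delta(\sigma_n)-D_n|<1/n$.

In particular $\Delta$ is unbounded, so the horocycle of $v$ is dense. The imaginary part is bounded on $\Gamma i\cap\overline P$, so the positive half is not dense, by Proposition \ref{crit}. The negative half is therefore dense. \hfill$\square$

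\subsection*{Proof of Proposition \ref{radial}}

Here we drop the normalization $v^-=\infty$, and $C$ denotes absolute constants. For $n\ge1$ let $R_n=\exp(10^n)$. Let $B_n^+$ and $B_n^-$ be the closed half-discs with diameters $[-2R_n,-R_n]$ and $[-1/R_n,-1/(2R_n)]$. Let $\gamma_n$ be the reflection in the unit circle followed by the reflection in the semicircle bounding $B_n^+$. It sends the exterior of $B_n^-$ into $B_n^+$, and $d(i,\gamma_ni)\le2\log R_n+C$. The half-discs are pairwise disjoint, so the $\gamma_n$ freely generate a discrete group $\Gamma$. Its limit set avoids $(0,\infty)$.

Put $w_0=1$ and $w_n=\gamma_1\cdots\gamma_n$. The half-discs $w_nB_{n+1}^+$ are nested, and consecutive boundaries are at hyperbolic distance at least $1$. So they shrink to a point $\xi\in\R$. Let $\lambda$ be the geodesic from $0$ to $\xi$, and let $v$ be a vector whose ray follows $\lambda$. The positive side is the right-hand side of $\lambda$.

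For $n\ge1$, the geodesic $w_n^{-1}\lambda$ joins a point of $B_n^-$ to the point $\xi_n=w_n^{-1}\xi$ of $B_{n+1}^+$. It passes within distance $1$ of $i$. So the points $w_ni$ converge to $\xi$ and stay within distance $1$ of $\lambda$, and $v$ is radial.

Every point of $\Gamma i$ other than the $w_ni$ lies in some $w_nB$, where $n\ge0$ and $B$ is one of our half-discs, different from $B_n^-$ and $B_{n+1}^+$. Such a set is disjoint from $\lambda$. If it lies on the right of $\lambda$, then
\begin{equation}\label{right}
B=B_m^-\ \mbox{ with }m\ge n+1,\qquad\mbox{or}\qquad B=B_m^+\ \mbox{ with }m\ge n+2.
\end{equation}
For $n\ge1$, the sets $w_nB_1^+$ and $w_nB_{n+1}^-$ lie on opposite sides of $\lambda$ and contain limit points. They lie in $w_{n-1}B_n^+$, so they converge to $\xi$. Thus the limit set accumulates on both sides of $\xi$.

When $\xi$ is sent to $\infty$, the imaginary part corresponds, up to a constant factor, to
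$$
Y_\xi(z)=\frac{(1+\xi^2)\im z}{|z-\xi|^2}.
$$
We have $Y_\xi(w_nz)=Y_\xi(w_ni)\,Y_{\xi_n}(z)$, and
$$
Y_\xi(w_ni)\le e^{d(i,w_ni)}\le C^n(R_1\cdots R_n)^2\le C^nR_{n+1}^{2/9}.
$$
In the two cases of (\ref{right}), the function $Y_{\xi_n}$ is bounded on $B$ by $C/R_m$ and by $CR_{n+1}^2/R_m$ respectively. Both are at most $C/R_{n+1}$. So $Y_\xi\le C^{n+1}R_{n+1}^{-7/9}$ on $w_nB$, and this is bounded in $n$.

On the positive side, the orbit points therefore have bounded height, except possibly for the points $w_ni$, which stay at bounded distance from $\lambda$. Condition (b) of Proposition \ref{crit} fails, so $(h^sv)_{s\ge0}$ is not dense. \hfill$\square$

\medskip
In this example $\xi_n\to\infty$, which is an endpoint of the complementary interval $(0,\infty)$ of the limit set, although no $\xi_n$ is such an endpoint. This is the possibility that the proof of \cite[Theorem 1.1]{S2} leaves out.

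\end{document}
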